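\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1} \rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{weighttest}{Weight Test}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the classification of the hyperbolic groups $G_{2m}(x_0x_1x_{m-1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chinyere, Edjvet and Williams proved that the cyclically presented group $G_{2m}(x_0x_1x_{m-1})$ is hyperbolic exactly when $m$ is $1,2,3,6$ or $9$. We give a short proof. The extension of this group by its shift contains elements $x,z$ with $xzx^{-1}=z^{-1}$. For all other values of $m$ the presentation passes the weight test, and a fixed point argument then shows that $x^2$ and $z$ generate $\Z^2$.
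\end{abstract}

\bigskip

\noindent {\bf MSC:} 20F05; 20F06; 20F67.

\noindent {\bf Keywords:} hyperbolic group; cyclically presented group; asphericity; Klein bottle group.

\section{Introduction}

This note concerns the groups
\[\Gamma_{2m}=\pres{x_0,\ldots,x_{2m-1}}{r_i=x_ix_{i+1}x_{i+m-1}\ (0\leq i<2m)},\]
where $m\geq 1$ and subscripts are read modulo $2m$. In the usual notation for cyclically presented groups, $\Gamma_{2m}=G_{2m}(x_0x_1x_{m-1})$. The wider class of groups $G_n(x_0x_kx_l)$ has been studied in \cite{Bogley,CRS,CW,EW,MW}, among other places. After \cite{CW,EW}, hyperbolicity had been decided throughout that class apart from the family $\Gamma_{2m}$. Chinyere, Edjvet and Williams settled this last family with the following theorem, which we reprove.

\begin{maintheorem}[{\cite[Theorem A]{CEW}}]\label{thm:main}
There are isomorphisms
\[\Gamma_2\cong\Z_3,\quad \Gamma_4\cong\Z_{15},\quad \Gamma_6\cong\Z*\Z,\quad \Gamma_{12}\cong\Z_5*\Z*\Z,\quad \Gamma_{18}\cong\Z_{19}*\Z*\Z,\]
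and these five groups are hyperbolic. For every $m\geq 1$ outside $\{1,2,3,6,9\}$ the group $\Gamma_{2m}$ is not hyperbolic.
\end{maintheorem}

The proof in \cite{CEW} exhibits commuting elements $A,B$ of a finite extension $E_{2m}$ of $\Gamma_{2m}$. It excludes the relations $A^\alpha B^\beta=1$ by redistributing curvature over diagrams with that boundary label. This takes a long case analysis, one step of which involves $1095$ comparisons of regions, and the cases $m=4,12$ need a separate argument.

We follow \cite{CEW} in looking for $\Z^2$ inside $E_{2m}$, and the subgroup we find is conjugate to theirs (Remark \ref{rem:AB}). The new observation is that it lies in a subgroup $\gpres{x,z}$ with $xzx^{-1}=z^{-1}$. This Klein bottle relation reduces the problem to showing that $x$ and $z$ have infinite order. Since $x$ normalizes both $\gpres{x}$ and $\gpres{z}$, it is enough to show that $x$ normalizes no subgroup of prime order, and this follows from asphericity. No diagram with boundary has to be examined, and all $m\notin\{1,2,3,6,9\}$ are treated together.

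The other ingredients are known. The asphericity of the presentation and the five isomorphisms are due to Edjvet and Williams \cite{EW}. The use of asphericity to control finite subgroups goes back to Serre and to Bogley and Pride \cite{BP}, and Bogley \cite{Bogley} applied it to extensions such as $E_{2m}$. The fixed point statement we need is a case of Smith theory, and appears as \cite[Lemma 1]{FR}. We prove each of these facts in the form required. Beyond textbook material, the only result we quote is the weight test, stated in Section \ref{sec:star}.

\section{The proof of the main result}

Let $E_{2m}=\Gamma_{2m}\rtimes\pres{t}{t^{2m}}$, where $tx_it^{-1}=x_{i+1}$. As in \cite{CEW}, put $x=x_0t$. Then
\begin{equation}\label{eq:relator}
x^2t^{m-3}xt^m=x_0x_1x_{m-1}t^{2m}=1.
\end{equation}
The element $s=t^m$ is an involution. Define
\[s_i=x^isx^{-i}\quad (i\in\Z),\qquad z=s_1s_0s_2.\]

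\begin{lemma}\label{lem:klein}
In $E_{2m}$ we have $x\neq 1$, $z\neq 1$ and $xzx^{-1}=z^{-1}$.
\end{lemma}

\begin{proof}
The images of $x$ and $z$ in $E_{2m}/\Gamma_{2m}=\gpres{t}$ are $t$ and $t^{3m}=t^m$, which are non-trivial. By \eqref{eq:relator}, the element $s_1x^3=xsx^2$ equals $t^{3-m}$, so it commutes with $s_0=t^m$. This says that $s_1s_3s_1=s_0$, that is, $s_1s_3=s_0s_1$. Hence
\[xzx^{-1}=s_2s_1s_3=s_2s_0s_1=z^{-1}.\qedhere\]
\end{proof}

The following statement is proved in Section \ref{sec:mainlemma}.

\begin{mainlemma}
If $m\notin\{1,2,3,6,9\}$ then $x$ normalizes no subgroup of $E_{2m}$ of prime order.
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m\notin\{1,2,3,6,9\}$. By Lemma \ref{lem:klein}, $\gpres{x}$ and $\gpres{z}$ are non-trivial cyclic groups normalized by $x$. A non-trivial finite cyclic group has a characteristic subgroup of prime order, so Main Lemma shows that both are infinite.

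The elements $x^2$ and $z$ commute. If $x^{2\alpha}z^\beta=1$, then conjugation by $x$ gives $x^{2\alpha}z^{-\beta}=1$. Hence $z^{2\beta}=1$, so $\beta=0$, and then $\alpha=0$. Thus $\gpres{x^2,z}\cong\Z^2$. As $\Gamma_{2m}$ has finite index in $E_{2m}$, it too contains $\Z^2$. A hyperbolic group has no such subgroup \cite[Corollary III.$\Gamma$.3.10]{BH}, so $\Gamma_{2m}$ is not hyperbolic.

The five isomorphisms are verified in Lemma \ref{lem:small} below. The groups concerned are free products of finitely many cyclic groups, and so are hyperbolic.
\end{proof}

\begin{lemma}[\cite{EW}]\label{lem:small}
The five isomorphisms in Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
For $m=1$ the relators say $x_1=x_0^{-2}$ and $x_0=x_1^{-2}$, giving $\Z_3$. For $m=2$ they say $x_i=x_{i+1}^{-2}$ for $i$ modulo $4$, giving $\pres{x_0}{x_0=x_0^{16}}\cong\Z_{15}$.

Now let $3\mid m$. In the free group on the $x_i$ put $c_0=1$, $c_1=x_0$, $c_2=x_0x_1$ and $y_i=c_ix_ic_{i+1}^{-1}$, reading the subscripts of $c$ modulo $3$. Then $y_0=y_1=1$, the elements $x_0,x_1,y_2,\ldots,y_{2m-1}$ form a basis, and $c_ir_ic_i^{-1}=y_iy_{i+1}y_{i+m-1}$. Therefore $\Gamma_{2m}\cong N*\Z*\Z$, where
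\[N=\pres{y_0,\ldots,y_{2m-1}}{y_0,\ y_1,\ \rho_i=y_iy_{i+1}y_{i+m-1}\ (0\leq i<2m)}.\]
For $m=3$ the relators $\rho_0,\ldots,\rho_3$ kill $y_2,\ldots,y_5$ in turn, so $N=1$.

For $m=6$ put $a=y_2$. The relators $\rho_i$ with $i=0,1,5,9,8,4,7,11,2$ give successively
\[y_5=1,\ \ y_6=a^{-1},\ \ y_{10}=a,\ \ y_9=a^{-2},\ \ y_8=a^2,\ \ y_4=a^2,\ \ y_7=a^{-2},\ \ y_{11}=a^{-2},\ \ y_3=a.\]
The other relators $\rho_3,\rho_6,\rho_{10}$ become $a^5,a^{-5},1$, so $N\cong\Z_5$.

For $m=9$ put $a=y_2$ and $b=y_{10}$. The relators $\rho_i$ with $i=0,1,8,10,11,2,9,17,7,12,3,16,15,13$ give successively
\begin{gather*}
y_8=1,\quad y_9=a^{-1},\quad y_{16}=a,\quad y_{11}=b^{-1},\quad y_{12}=b,\quad y_3=a^{-1}b^{-1},\quad y_{17}=b^{-1}a,\quad y_7=a^{-1}b,\\
y_{15}=b^{-1}a,\quad y_{13}=b^{-1}a^{-1},\quad y_4=bab,\quad y_6=a^{-1}ba^{-1},\quad y_5=a^{-2}b,\quad y_{14}=ab^2a.
\end{gather*}
The other relators become
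\[\rho_4=baba^{-2}b^2,\quad \rho_5=a^{-2}ba^{-1}ba^{-1}b^{-1}a^{-1},\quad \rho_6=a^{-1}ba^{-2}bab^2a,\quad \rho_{14}=ab^2ab^{-1}abab.\]
From $\rho_4$ and $\rho_6$ we get $b^3ab=a^2=bab^3$, so $b^2$ commutes with $a$. Then $\rho_{14}$ reads $a(ab)^3=1$, so $ab$ generates $N$. In particular $N$ is abelian, and the four relations reduce to $a=b^4$, $b^{19}=1$. Thus $N\cong\Z_{19}$.
\end{proof}

\begin{remark}\label{rem:AB}
The elements used in \cite{CEW} are $A=xt^{-3}$ and $B=t^mxt^{m+3}xt^{m-3}$. Put $c=xs$. Substituting $t^{m+3}=xsx^2$ gives
\[c^{-1}Ac=x^{-2},\qquad c^{-1}Bc=sx^{-1}sx^2sx=x^{-1}zx^3=z^{-1}x^2.\]
So $A,B$ are a basis of a free abelian group of rank two whenever $m\notin\{1,2,3,6,9\}$. This recovers the Main Lemma of \cite{CEW} and extends it to $m=4,12$.
\end{remark}

\section{The proof of Main Lemma}\label{sec:mainlemma}

Throughout this section $m\notin\{1,2,3,6,9\}$. Equivalently, $m$ divides none of $3,6,9$.

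\subsection{The star graph and asphericity}\label{sec:star}

Let $K$ be the $2$-complex of the defining presentation of $\Gamma_{2m}$. Its \emph{star graph} is the link of its single vertex. This graph has vertices $u_i$ and $v_i$, the initial and terminal ends of the loop $x_i$. It has one edge for each corner of a $2$-cell: a cyclic subword $x_ix_j$ of a relator contributes an edge $v_iu_j$. We use the following standard criterion, stated here for triangles.

\begin{weighttest}[Gersten \cite{Gersten}; see also Pride \cite{Pride}]
Suppose that the corners of a presentation complex with triangular $2$-cells are given non-negative weights such that
\begin{itemize}
\item[(i)] the three corners of each $2$-cell have total weight at most $1$;
\item[(ii)] every non-empty cyclically reduced closed path in the star graph has weight at least $2$.
\end{itemize}
Then the complex is aspherical.
\end{weighttest}

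The test is an Euler characteristic count. If $\pi_2\neq 0$ then there is a reduced spherical diagram, say with $V$ vertices and $F$ triangles. Summing the weights of its corners gives $2V\leq F$, whereas Euler's formula gives $2V=F+4$.

\begin{lemma}\label{lem:aspherical}
The complex $K$ is aspherical.
\end{lemma}

\begin{proof}
The corners of $r_i$ are $v_iu_{i+1}$, $v_{i+1}u_{i+m-1}$ and $v_{i+m-1}u_i$. So the star graph is bipartite, and its edges are
\[v_ju_{j+1},\quad v_ju_{j+m+1}\quad(\text{\emph{heavy} edges}),\qquad v_ju_{j+m-2}\quad(\text{\emph{light} edges}),\]
for $j$ modulo $2m$. Give heavy edges weight $1/2$ and light edges weight $0$. Each $2$-cell has two heavy corners and one light corner, so (i) holds.

For (ii), suppose that a non-empty cyclically reduced closed path $\gamma$ has at most three heavy edges, counted with multiplicity. The heavy edges form the disjoint $4$-cycles $v_j\,u_{j+1}\,v_{j+m}\,u_{j+m+1}$, so $\gamma$ must contain a light edge. Every vertex meets just one light edge, so each light edge of $\gamma$ is followed by a heavy one. Hence the number $k$ of light edges of $\gamma$ is $1$, $2$ or $3$.

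Call a light edge of $\gamma$ \emph{forward} if it is traversed from a $v$-vertex to a $u$-vertex, and \emph{backward} otherwise. Since the graph is bipartite, successive light edges with opposite directions are separated by an even number of heavy edges, and so by at least two. If both directions occurred, the direction would change at least twice around $\gamma$, requiring four heavy edges. So, after reversing $\gamma$ if necessary, all its light edges are forward.

Finally, give $u_j$ height $j$ and $v_j$ height $j+1$, both modulo $m$. Heavy edges preserve height and forward light edges lower it by $3$. As $\gamma$ is closed, $m$ divides $3k\in\{3,6,9\}$, a contradiction.
\end{proof}

\subsection{Fixed vertices: concluding the proof}

The universal cover $X$ of $K$ is contractible by Lemma \ref{lem:aspherical}. Its vertices are the elements $g\in\Gamma_{2m}$. Its edges and its $2$-cells are each indexed by pairs $(g,i)$ with $i\in\Z_{2m}$: the edge $(g,i)$ runs from $g$ to $gx_i$, and the $2$-cell $(g,i)$ is attached along the path from $g$ that reads $r_i$. The group $E_{2m}$ acts on $X$, with $ht^j$ $(h\in\Gamma_{2m})$ acting by
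\[g\mapsto ht^jgt^{-j},\qquad (g,i)\mapsto(ht^jgt^{-j},\,i+j).\]
If $ht^j$ fixes a pair $(g,i)$ then $t^j=1$, and hence $h=1$. So $E_{2m}$ permutes the edges freely and the $2$-cells freely.

\begin{lemma}\label{lem:fixed}
A subgroup $P\leq E_{2m}$ of prime order $p$ fixes exactly one vertex of $X$.
\end{lemma}

\begin{proof}
The augmented cellular chain complex
\[0\to C_2\to C_1\to C_0\to\Z\to 0\]
of $X$ is an exact sequence of $\Z P$-modules, in which $C_2$ and $C_1$ are free. Thus $D=C_1/C_2$ has $H_n(P;D)=0$ for $n\geq 2$. The sequence $0\to D\to C_0\to\Z\to 0$ then gives
\[H_3(P;C_0)\cong H_3(P;\Z)\cong\Z_p.\]
On the other hand, $C_0$ is the direct sum of a free module and one trivial module $\Z$ for each fixed vertex. So $H_3(P;C_0)$ is a direct sum of copies of $\Z_p$, one for each fixed vertex.
\end{proof}

\begin{proof}[Proof of Main Lemma]
Suppose that $x$ normalizes a subgroup $P$ of prime order. Then $x$ permutes the vertices fixed by $P$, so by Lemma \ref{lem:fixed} it fixes a vertex $g$. That is, $x_0\,tgt^{-1}=g$. The homomorphism $\chi:\Gamma_{2m}\to\Z_3$ that sends every $x_i$ to $1$ is invariant under conjugation by $t$. Applying it gives $1+\chi(g)=\chi(g)$, which is impossible.
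\end{proof}

\end{document}
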